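# A short proof that Navier–Stokes regularity for a ball of initial data can be verified numerically

Claude

*Autonomous unpublished manuscript*

**Abstract.** Robinson and Sadowski proved that if the periodic three-dimensional Navier–Stokes equations are regular, then regularity for all initial data in a given ball of $H^1$ can be verified by a finite computation. We derive this from one elementary lemma, proved by an $L^2$ energy estimate and a first-crossing argument. The verification procedure measures the largest enstrophy along finitely many Galerkin trajectories and checks one explicit inequality. It stops if and only if every datum in the ball has a global strong solution.

## 1. Introduction

On $\Omega=(\mathbb R/2\pi\mathbb Z)^3$ consider
$$
\partial_tu-\Delta u+u\cdot\nabla u+\nabla p=0,\qquad \nabla\cdot u=0. \tag{NS}
$$
Other periods and viscosities reduce to this case by scaling. Write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and norm of $L^2(\Omega)$. Let $H\subset L^2$ and $V\subset H^1$ be the spaces of divergence-free fields of mean zero. Put
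$$
B_R=\{a\in V:\|\nabla a\|\le R\}.
$$
The statement to be verified is:

> **Reg($R$).** Every initial datum in $B_R$ gives rise to a strong solution of (NS) for all $t\ge0$.

### Known results

The main theorem of Robinson and Sadowski [RS] is the following.

**Theorem A.** *If every datum in $V$ gives rise to a global strong solution, then for every $R>0$ the statement* Reg($R$) *can be verified numerically in finite time.*

Their proof combines five ingredients:

1. robustness of strong solutions under $H^1$ perturbations of the data and force ([DR], following [CCRT]);
2. convergence of Galerkin approximations in $L^\infty H^1\cap L^2H^2$ [DR];
3. eventual regularity;
4. uniform bounds over a ball of $H^2$, obtained from compactness of weak solutions and weak–strong uniqueness;
5. Gevrey smoothing [FT], to pass from $H^1$ to $H^2$.

Marín-Rubio, Robinson and Sadowski [MRS] strengthened the theorem so that only Reg($R$) itself is assumed. Theirs is the simplest complete proof I know of. It rests on a local theory and a robustness theorem in $\dot H^{1/2}$, together with separate convergence results for the Galerkin approximations and their residuals. (This description follows the abstract of [MRS] and the account in [BZ], which makes the robustness constants explicit.)

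Tao [T, §4] records Bourgain's observation that a strict bound on the $H^1$ norms of all solutions starting in a ball can, if true, be verified in finite time. The details are omitted there. The suggested route is a quantitative form of a compactness property proved by iterated parabolic smoothing.

The ball-by-ball form of the theorem matters because a computer-assisted blow-up for (NS) has been announced by Alpöge and Buckmaster, as reported in [A, §1.3]. If confirmed, it would make the hypothesis of Theorem A false. We prove the ball-by-ball form, which has content in either case, and we make no use of that announcement.

### The procedure

Fix an explicit real trigonometric orthonormal basis $e_1,e_2,\dots$ of $H$ with $-\Delta e_j=\lambda_je_j$. The eigenvalues $1=\lambda_1\le\lambda_2\le\cdots$ are integers tending to infinity. Let $P_n$ be the orthogonal projection of $L^2$ onto the span of $e_1,\dots,e_n$. Let $P_\infty$ be the orthogonal projection onto $H$, and set $\lambda_\infty=\infty$.

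For $1\le n\le\infty$, an ***$n$-solution*** is a maximal strong solution of
$$
\partial_tu-\Delta u+P_n(u\cdot\nabla u)=0,\qquad u(0)\in P_nV.
$$
For finite $n$ this is the Galerkin system of $n$ ordinary differential equations. For $n=\infty$ it is (NS).

Given a rational $R>0$, define a finite grid and a number:
$$
G_n=B_R\cap\Big\{\sum_{j\le n}c_je_j:\ c_j\in\tfrac1{n\lambda_n}\mathbb Z\Big\},
$$
$$
S_n=\max\Big(R+1,\ \sup\big\{\|\nabla v(t)\|:\ t\ge0,\ v\text{ an $n$-solution with }v(0)\in G_n\big\}\Big).
$$

> **Procedure.** For $n=1,2,\dots$, compute an integer $M_n$ with $S_n\le M_n\le S_n+2$. Stop if
> $$\lambda_n\ge 2^{2000M_n^4}.$$

**Theorem B.** *Let $R>0$ be rational. Each stage of the procedure is a finite computation, and the procedure stops if and only if* Reg($R$) *holds. If it stops at stage $n$, then every strong solution of* (NS) *starting in $B_R$ satisfies $\|\nabla u(t)\|<2M_n$ for all $t\ge0$.*

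Theorem A follows by applying Theorem B to any integer radius at least $R$. Irrational radii under the weaker hypothesis Reg($R$) are covered by the remark at the end of Section 4.

### What is new

The proof and the stopping rule are new, to my knowledge. That Reg($R$) is verifiable when true is due to [RS, MRS]. The simplification has two sources.

* **Solutions are compared only in $L^2$.** When the enstrophy first reaches a given level, its derivative is nonnegative, and this alone bounds $\|\Delta u\|$ at that instant. Closeness in $L^2$ is then enough to rule out the crossing. Since $B_R$ is already compact in $L^2$, we need no robustness theorem in $H^1$ or $\dot H^{1/2}$, no smoothing estimate and no weak solutions.
* **Exact and Galerkin solutions play interchangeable roles.** One lemma shows that the procedure is correct and, with the roles exchanged, that it stops. With the zero solution as reference, the same lemma handles large times. There is no separate convergence theorem or small-data theorem, and no residual to compute.

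The underlying estimates are classical. Step 1 of the lemma uses the usual enstrophy estimate, and Step 2 is the usual energy estimate for uniqueness and Galerkin errors (see [RRS]). The grid of initial data comes from [RS], and the $L^2$ compactness of $B_R$ is also used in [T]. For a single datum, the principle that one bounded and sufficiently fine numerical solution forces regularity appears in [L]; see [BGT] for the earlier history. A related criterion, based on a coarse-grained $H^1$ norm of the exact solution, is in [BB]. No claim of practical efficiency is made.

## 2. Standard facts

**Local existence** ([RRS, Chapters 6–7], or [T, Proposition 2.2]). Each datum in $V$ has a unique maximal strong solution $u\in C([0,T_*);V)\cap L^2_{\rm loc}([0,T_*);H^2)$ of (NS). It is smooth for $0<t<T_*$. If $T_*<\infty$, then $\|\nabla u\|$ is unbounded on $[0,T_*)$. This is the only result about (NS) that we quote.

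**Energy.** We have $(f\cdot\nabla g,g)=0$ for divergence-free $f$, and $\|f\|\le\|\nabla f\|$ for $f$ of mean zero. Hence every $n$-solution satisfies $\frac{d}{dt}\|u\|^2=-2\|\nabla u\|^2$, and so
$$
\|u(t)\|\le e^{-t}\|u(0)\|,\qquad \int_0^t\|\nabla u\|^2\,ds\le\tfrac12\|u(0)\|^2. \tag{1}
$$
In particular, $n$-solutions are global when $n$ is finite.

**Tails.** Expanding in the basis gives, for $w\in V$ and $1\le n\le\infty$,
$$
\|w-P_nw\|\le\lambda_n^{-1/2}\|\nabla w\|,\qquad \|\nabla(w-P_nw)\|\le\|\nabla w\|. \tag{2}
$$

**Products.** For vector- or matrix-valued $f,g\in H^1$ of mean zero, the Hölder and Sobolev inequalities give
$$
\big\|\,|f|\,|g|\,\big\|\le\|f\|_{L^6}\|g\|^{1/2}\|g\|_{L^6}^{1/2}\le4\,\|\nabla f\|\,\|g\|^{1/2}\|\nabla g\|^{1/2}. \tag{3}
$$
The value $4$ serves only to make the stopping rule explicit. It is checked in the Appendix.

## 3. The lemma

For $M\ge1$ put $\delta(M)=2^{-1000M^4}$.

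**Lemma.** *Let $M\ge1$ and $\delta=\delta(M)$. Let $1\le m,n\le\infty$ satisfy $\lambda_m,\lambda_n\ge\delta^{-2}$. Suppose $v$ is a global $n$-solution with $\|\nabla v(t)\|\le M$ for all $t\ge0$, and $u$ is an $m$-solution with*
$$
\|\nabla u(0)\|\le M,\qquad \|u(0)-v(0)\|^2\le\delta.
$$
*Then $u$ is global and $\|\nabla u(t)\|<2M$ for all $t\ge0$.*

*Proof.* Otherwise there is a first time $T>0$ at which $\|\nabla u(T)\|=2M$. Put $w=u-v$. We derive incompatible bounds for $\|w(T)\|$.

*Step 1: lower bound.* At time $T$, test the equation for $u$ with $-\Delta u$. Apply (3) with $f=u$ and $g=\nabla u$, noting that $\|\nabla^2u\|=\|\Delta u\|$. This gives
$$
0\le\tfrac12\tfrac{d}{dt}\|\nabla u\|^2=-\|\Delta u\|^2+(u\cdot\nabla u,\Delta u)\le-\|\Delta u\|^2+4\|\nabla u\|^{3/2}\|\Delta u\|^{3/2}.
$$
Thus $\|\Delta u\|\le16\|\nabla u\|^3=128M^3$ at time $T$. At the same instant,
$$
2M^2\le\|\nabla u\|^2-(\nabla u,\nabla v)=-(\Delta u,w)\le128M^3\|w\|.
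$$
Therefore
$$
\|w(T)\|^2\ge2^{-12}M^{-2}. \tag{4}
$$

*Step 2: upper bound.* On $(0,T]$, subtract the two equations and test with $w$. Since $u\cdot\nabla u-v\cdot\nabla v=u\cdot\nabla w+w\cdot\nabla v$ and $(u\cdot\nabla w,w)=0$,
$$
\tfrac12\tfrac{d}{dt}\|w\|^2+\|\nabla w\|^2=-(w\cdot\nabla v,w)+(u\cdot\nabla u,\,w-P_mw)-(v\cdot\nabla v,\,w-P_nw).
$$
Estimate each term on the right by $|(f\cdot\nabla z,g)|\le\|\nabla z\|\,\big\||f||g|\big\|$ and (3). For the last two terms also use (2), with $\lambda_m^{-1/2},\lambda_n^{-1/2}\le\delta$. Writing $Y=\|\nabla u\|^2+\|\nabla v\|^2$ and applying Young's inequality, we find that the right side is at most
$$
4Y^{1/2}\|w\|^{1/2}\|\nabla w\|^{3/2}+4\delta^{1/2}Y\|\nabla w\|
\le\Big(64Y^2\|w\|^2+\tfrac34\|\nabla w\|^2\Big)+\Big(16\delta Y^2+\tfrac14\|\nabla w\|^2\Big).
$$
Hence
$$
\tfrac{d}{dt}\big(\|w\|^2+\delta\big)\le128\,Y^2\big(\|w\|^2+\delta\big).
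$$
On $[0,T]$ we have $Y\le5M^2$, and (1) gives $\int_0^TY\,dt\le M^2$. So $\int_0^TY^2\,dt\le5M^4$, whatever the value of $T$. Gronwall's inequality and $e<2^{3/2}$ now give
$$
\|w(T)\|^2\le2\delta\,e^{640M^4}\le2^{1-40M^4}<2^{-12}M^{-2}.
$$
This contradicts (4). ∎

## 4. Proof of Theorem B

### If the procedure stops, Reg($R$) holds

Suppose it stops at stage $n$. Put $M=M_n$ and $\delta=\delta(M)$, so that $\lambda_n\ge\delta^{-2}$.

Let $a\in B_R$. Round the first $n$ coefficients of $a$ towards zero to multiples of $1/(n\lambda_n)$, and discard the others. This does not increase $\|\nabla a\|$, so the result $b$ lies in $G_n$. By (2),
$$
\|a-b\|^2\le\frac{R^2}{\lambda_n}+\frac{n}{(n\lambda_n)^2}\le\frac{R^2+1}{\lambda_n}\le M^2\delta^2\le\delta.
$$
The $n$-solution $v$ starting at $b$ satisfies $\|\nabla v(t)\|\le S_n\le M$ for all $t$. By the Lemma with $m=\infty$, the solution of (NS) starting at $a$ is global and satisfies $\|\nabla u(t)\|<2M$.

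### If Reg($R$) holds, the procedure stops

For $a\in B_R$ let $v_a$ be the global solution of (NS) starting at $a$. By (1) there is a time $t_0$ with $\|\nabla v_a(t_0)\|^2\le\delta(1)$. The Lemma with $M=1$, $m=n=\infty$ and $v=0$ gives $\|\nabla v_a(t)\|<2$ for $t\ge t_0$. Hence
$$
K_a=\max\Big(R+1,\ \sup_{t\ge0}\|\nabla v_a(t)\|\Big)<\infty.
$$

By Rellich's theorem, $B_R$ is compact in $L^2$. It is therefore covered by finitely many of the open balls
$$
U_a=\{b\in H:\|b-a\|^2<\delta(K_a)\},\qquad a\in B_R.
$$
Let $K$ be the largest of the corresponding numbers $K_a$.

Take any finite $n$ with $\lambda_n\ge\delta(K)^{-2}$, and any $n$-solution $u$ starting in $G_n$. Then $u(0)$ lies in one of the chosen balls $U_a$. The Lemma with $v=v_a$ and $M=K_a$ gives $\|\nabla u(t)\|<2K$ for all $t$. Thus $M_n\le2K+2$ for all large $n$. Since $\lambda_n\to\infty$, the procedure stops.

### Each stage is a finite computation

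The set $G_n$ can be listed using rational arithmetic. For an $n$-solution $v$ starting in $G_n$ and for $t\ge\lambda_n$, (1) gives
$$
\|\nabla v(t)\|\le\lambda_n^{1/2}e^{-t}R\le R.
$$
So only times in $[0,\lambda_n]$ affect $S_n$. It remains to integrate finitely many ODE trajectories on this interval to a prescribed accuracy. Euler's method does this, with the following standard error bound.

The coefficient vector $c(t)$ of $v(t)$ satisfies $|c|\le R$ and $\dot c=F(c)$, where $F$ is an explicit quadratic polynomial map. From its coefficients compute an integer $L\ge2$ bounding $|F|$ and $|DF|$ on $\{|c|\le R+1\}$. Starting from $c^0=c(0)$, compute rational Euler iterates $c^k$ with step $h=(4\lambda_nL\,3^{L\lambda_n})^{-1}$ and arithmetic error at most $h^2$ per step.

As long as the error $E_k=|c(kh)-c^k|$ is at most $1$, Taylor's theorem gives
$$
E_{k+1}\le(1+Lh)E_k+L^2h^2.
$$
By induction, $E_k\le Lh(e^{Lkh}-1)\le1$ whenever $kh\le\lambda_n$. For these $k$ and $kh\le t\le(k+1)h$,
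$$
|c(t)-c^k|\le E_k+Lh\le\frac1{4\lambda_n}.
$$
The function $\|\nabla v\|=(\sum_j\lambda_jc_j^2)^{1/2}$ is $\lambda_n^{1/2}$-Lipschitz in $c$. The finitely many iterates therefore yield a rational $s$ with $|s-S_n|\le\frac12$. Take $M_n=\lceil s+\frac12\rceil$. The stopping test is then a comparison of integers. ∎

**Remark (arbitrary real radii).** Suppose Reg($R$) holds for a real $R>0$, and form the finite cover by balls $U_a$ as above. By compactness, its union contains an $L^2$-neighbourhood of $B_R$. For $R'>R$, each point of $B_{R'}$ is within $L^2$-distance $R'-R$ of $B_R$. So the union contains $B_{R'}$ for some $R'\in(R,R+1)$, and the Lemma with $m=n=\infty$ gives Reg($R'$). Consequently, if the procedure is run in parallel on a sequence of rationals decreasing to $R$, some run stops if and only if Reg($R$) holds.

## Appendix: the constant in (3)

This is the usual Gagliardo–Nirenberg argument. Let $\phi\ge0$ be smooth on $\Omega$, and put $\Phi=\frac1{2\pi}\phi+\frac12|\nabla\phi|$. On a circle, a function is at most its mean plus half its total variation. Hence $\phi\le\int_0^{2\pi}\Phi\,dx_i$ for $i=1,2,3$. The Loomis–Whitney inequality gives
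$$
\int_\Omega\phi^{3/2}\le\int_\Omega\prod_{i=1}^3\Big(\int_0^{2\pi}\Phi\,dx_i\Big)^{1/2}\le\Big(\int_\Omega\Phi\Big)^{3/2}.
$$
Take $\phi=|f|^4$ with $f$ smooth and of mean zero. By Cauchy–Schwarz,
$$
\|f\|_{L^6}^4\le\|f\|_{L^6}^3\Big(\tfrac1{2\pi}\|f\|+2\|\nabla f\|\Big).
$$
So $\|f\|_{L^6}\le\frac94\|\nabla f\|$, and this extends by density to all $f\in H^1$ of mean zero. Finally, $(9/4)^{3/2}=27/8<4$.
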